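\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\hn}{\mathbb{H}^{N}}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The Best Constant in the Adams Inequality on the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the supremum in the Adams inequality on the hyperbolic space $\hn$ in every even dimension $N=2k$. Let $P_k$ be the critical GJMS operator, $A(k)$ the bottom of its spectrum and $\beta_0$ the Adams exponent. We prove that
$$\sup_{\int_{\hn}(P_ku-\lambda u)u\,dv_g\le1}\ \int_{\hn}(e^{\beta u^2}-1)\,dv_g=\frac{\beta}{A(k)-\lambda}$$
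for all $0<\beta\le\beta_0$ and $0\le\lambda<A(k)$, and that the supremum is never attained. In particular, the critical Moser--Trudinger inequality on the hyperbolic plane has best constant $16\pi$ and no extremal function. As applications we characterize the maximizing sequences and obtain a sharp linearised inequality.
\end{abstract}

\maketitle
\noindent MSC2020 Classification: \emph{46E35, 26D10}\\
Keywords: \emph{Adams inequality, hyperbolic space, best constant, extremal functions}

\section{Introduction}
This article is concerned with the value of the supremum in the Adams inequality on the hyperbolic space, and with the existence of extremals. The optimal exponent in this inequality is known. We determine the optimal right hand side (see Theorem \ref{main}).

Recall that if $\Omega\subset\mathbb R^{N}$ is a bounded domain and $N=2k$, then
\begin{equation}\label{adams}
\sup_{u\in H_0^k(\Omega),\ \int_\Omega|\nabla^ku|^2\le1}\int_\Omega e^{\beta u^2}dx<\infty
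\quad\text{if and only if}\quad \beta\le\beta_0:=(4\pi)^kk!.
\end{equation}
This is due to Moser (\cite{Mo}) for $k=1$ and to Adams (\cite{A}) in general. Carleson and Chang (\cite{CC}) proved that on the disc the critical supremum is attained; see \cite{LS}, \cite{dO} for recent work on its numerical value. On $\mathbb R^2$, with the full $H^1$ norm, an extremal exists for $\beta=4\pi$ (Ruf \cite{R}) but not for small $\beta$ (Ishiwata \cite{I}).

On the hyperbolic space $\hn$, $N=2k$, let $P_k$ be the critical GJMS operator and put
$$\|u\|_{k,g}^2=\int_{\hn}(P_ku)u\,dv_g,\qquad A=A(k)=\prod_{j=1}^k\Big(j-\frac12\Big)^2,\qquad \cH(u)=\|u\|^2_{k,g}-A\|u\|_2^2 .$$
The number $A$ is the bottom of the spectrum of $P_k$. For $0\le\lambda<A$ define
$$S_k(\beta,\lambda)=\sup\Big\{\int_{\hn}(e^{\beta u^2}-1)\,dv_g:\ u\in H^k(\hn),\ \|u\|_{k,g}^2-\lambda\|u\|_2^2\le1\Big\}.$$
Mancini and Sandeep (\cite{MS}, see also \cite{AT}) showed that $S_1(4\pi,0)<\infty$. Karmakar and Sandeep (\cite{KS}) proved for every $k$ that $S_k(\beta,0)<\infty$ if and only if $\beta\le\beta_0$.

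A stronger statement is the Hardy--Adams inequality
\begin{equation}\label{HA}
\sup_{\cH(u)\le1}\int_{\hn}(e^{\beta_0u^2}-1-\beta_0u^2)\,dv_g<\infty ,
\end{equation}
which implies $S_k(\beta_0,\lambda)<\infty$ for all $\lambda<A$. It is due to Wang--Ye (\cite{WY}) and Mancini--Sandeep--Tintarev (\cite{MST}) for $k=1$, to Lu--Yang (\cite{LY}) for $k=2$, and to Li--Lu--Yang (\cite{LLY}) for higher $k$. For other norms and for fractional orders we refer to \cite{FM}, \cite{LLY2}, \cite{NN}.

These theorems give the finiteness of $S_k$ but not its value. In the other direction, $e^t-1\ge t$ gives
\begin{equation}\label{lower}
S_k(\beta,\lambda)\ge\frac{\beta}{A-\lambda},
\end{equation}
as was observed for $k=1$ in \cite{MST} and by Nguyen (\cite{Ng}). To our knowledge, neither the value of $S_k(\beta_0,\lambda)$ nor the existence of an extremal had been decided in any dimension. Our main result says that \eqref{lower} is an equality in the whole range, including the critical exponent.

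\begin{thm}\label{main}
Let $k\ge1$, $N=2k$, $0<\beta\le\beta_0$ and $0\le\lambda<A(k)$. Then
$$S_k(\beta,\lambda)=\frac{\beta}{A(k)-\lambda},$$
and the supremum is not attained. In particular, if $\|u\|_{k,g}\le1$ then
$$\int_{\hn}(e^{\beta_0u^2}-1)\,dv_g<\frac{(16\pi)^k\,k!}{[(2k-1)!!]^2},$$
and this constant is the best possible.
\end{thm}

The best constant is thus $16\pi$ on $\mathbb H^2$ and $512\pi^2/9$ on $\mathbb H^4$. For $k\ge2$ we deduce Theorem \ref{main} from the following explicit form of \eqref{HA}, whose constant is not claimed to be optimal.

\begin{thm}\label{explicit}
Let $k\ge2$ and $N=2k$. If $u\in H^k(\hn)$ and $\cH(u)\le1$, then
$$\int_{\hn}(e^{\beta_0u^2}-1-\beta_0u^2)\,dv_g\le\frac{255}{256}\,\frac{\beta_0}{A(k)}\,\cH(u)^2 .$$
\end{thm}

Both theorems rest on a sharp inequality on the half line, proved in Section 3. As in \cite{Mo}, we cut the half line at a point where the function is largest in a suitable sense. We then estimate the two halves by the classical method of calibrations. This step uses finitely many values of elementary functions and of a complete elliptic integral, which are listed in the text. In Section 4 we reduce every even dimension to the half line. The use of rearranged kernels goes back to \cite{A}, and we follow \cite{LY2} in combining Green's function bounds with the Hardy--Littlewood--Sobolev inequality. Section 5 contains two applications.

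\section{Notations and Preliminaries}
\subsection{Notations}
We use the ball model $\bn$ with $dv_g=(\frac2{1-|x|^2})^Ndx$, and $\|\cdot\|_p$ is the norm of $L^p(dv_g)$. Distances $\rho(x,y)$ will be measured by
$$\sigma(x,y)=\sinh^2\frac{\rho(x,y)}2=\frac{|x-y|^2}{(1-|x|^2)(1-|y|^2)} .$$
The ball $\{y:\sigma(x,y)<\sigma\}$ has volume
\begin{equation}\label{vol}
V(\sigma)=V_0\,\sigma^k\vartheta(\sigma),\qquad V_0=\frac{(4\pi)^k}{k!},\qquad \vartheta(\sigma)=\int_0^1kr^{k-1}(1+r\sigma)^{k-1}dr .
\end{equation}
We write $u^*$ for the decreasing rearrangement of $|u|$ on $(0,\infty)$.

\subsection{The operator $P_k$}
By conformal invariance $\|u\|_{k,g}^2=\int_{\bn}|\nabla^ku|^2dx$. This defines an equivalent norm on $H^k(\hn)=H_0^k(\bn)$ (see \cite{KS}). Hence Boggio's formula (\cite[Lemma 2.27]{GGS}) shows that the kernel of $\beta_0P_k^{-1}$ is
\begin{equation}\label{boggio}
G(\sigma)=k\int_\sigma^\infty\frac{dr}{r(1+r)^k}=k\log\Big(1+\frac1\sigma\Big)-k\sum_{j=1}^{k-1}\frac{1}{j(1+\sigma)^j}\le\frac1{\sigma(1+\sigma)^{k-1}} .
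\end{equation}
The last inequality follows from $\frac1r\le\frac{1+\sigma}{\sigma(1+r)}$ for $r\ge\sigma$.

Write the spectrum of $-\Delta_g$, which is absolutely continuous, as $\xi^2+(k-\frac12)^2$ with $\xi\ge0$. Then $P_k=P_1(P_1+2)\cdots(P_1+k(k-1))$ is the multiplier
$$P(\xi)=\prod_{j=1}^k\Big(\xi^2+\big(j-\tfrac12\big)^2\Big).$$
In particular $\cH(u)>0$ for $u\ne0$. The Plancherel measure is
\begin{equation}\label{planch}
d\mu(\xi)=\frac{2k}{\beta_0}\,\frac{P(\xi)\,\xi\tanh\pi\xi}{\xi^2+(k-\frac12)^2}\,d\xi ,
\end{equation}
and a multiplier $M\in L^1(\mu)$ has the kernel $\int_0^\infty M\varphi_\xi\,d\mu$, where the $\varphi_\xi$ are the spherical functions (see \cite{H}). These satisfy
\begin{equation}\label{sph}
|\varphi_\xi(x)|\le\varphi_0(x)=\int_{S^{N-1}}\frac{(1-|x|^2)^{\frac{N-1}2}}{|x-\zeta|^{N-1}}\,d\zeta\le(1-|x|^2)^{k-1}=(1+\sigma(x,0))^{1-k}.
\end{equation}
Here $d\zeta$ is normalized, and we used the Cauchy--Schwarz inequality together with $\int|x-\zeta|^{-N}d\zeta=(1-|x|^2)^{-1}$ and $\int|x-\zeta|^{2-N}d\zeta=1$.

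Finally we recall Lieb's inequality (\cite{Li}) in $\mathbb R^{2k}$:
$$\iint\frac{|f(x)f(y)|}{|x-y|^{k}}\,dx\,dy\le C_k\|f\|^2_{L^{4/3}(dx)},\qquad C_k=\pi^{k/2}\frac{\Gamma(k/2)}{\Gamma(3k/2)}\Big(\frac{\Gamma(2k)}{\Gamma(k)}\Big)^{1/2}.$$
Applied to $(\frac2{1-|x|^2})^{3k/2}f$, it gives
\begin{equation}\label{hls}
\iint\frac{|f(x)f(y)|}{\sigma(x,y)^{k/2}}\,dv_g\,dv_g\le2^kC_k\|f\|_{4/3}^2 .
\end{equation}

\section{A sharp inequality on the half line}
Let $\cW$ be the set of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $\int_0^\infty w'^2\,dt\le1$.

\begin{thm}\label{line}
For every $w\in\cW$,
$$F(w):=\int_0^\infty\frac{e^{w(t)^2}-1}{4\sinh^2(t/2)}\,dt<4 .$$
\end{thm}

\subsection{Basic lemmas}
For $t>0$ and $0<Y\le1$ put $X=tY$, $s=1-Y$ and
$$\Theta=\frac{t(e^X-1)}{4Y\sinh^2(t/2)},\qquad Z=\frac{e^X-1}{e^t-1},\qquad J=\frac{te^X}{e^t-1},\qquad Q=\frac{J^2}\Theta .$$
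These functions extend continuously to $Y=0$. Let $\eta=\eta(Z)=Z\log(1/Z)$. By concavity,
\begin{equation}\label{tang}
\eta\le e^{-c}+(c-1)Z\quad(c\in\mathbb R),\qquad\text{hence}\qquad c_1\eta+c_2Z\le c_1e^{c_2/c_1-1}\quad(c_1>0).
\end{equation}

\begin{lem}\label{elem}
The following hold.
\begin{enumerate}
\item[(a)] $\partial_YZ=J$, $\ t\partial_tZ=Y(J-\Theta)$, $\ Z\le Y$ and $Y\Theta\le J\le\Theta$.
\item[(b)] $sY\Theta\le\eta$ and $s\Theta\le1-Z$.
\item[(c)] If $Q>1$, then $Y>\frac23$ and $sQ\le1.234\,\eta$.
\item[(d)] If $Q>1$ and $Q>\min\{1.76,\,2.64Z\}$, then $sQ\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S(r)=\frac{\sinh(r/2)}{r/2}$ and $\phi(r)=\frac r{1-e^{-r}}=e^{r/2}/S(r)$. The functions $S\ge1$ and $\phi$ are increasing, and $\phi(r)/r$ is decreasing. We have
$$Y\Theta=Z\phi(t),\qquad YJ=Z\phi(X),\qquad Q=e^{X-t}\phi(X).$$
This and the convexity of $Z$ in $Y$ give (a). Next,
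\begin{equation}\label{logZ}
\log\frac1Z=\int_X^t\frac{\phi(r)}r\,dr\ge\max\Big\{s\phi(t),\ \phi(X)\log\frac1Y\Big\},
\end{equation}
which gives the first part of (b). The second part follows from
$$\Theta=e^{X/2}\frac{S(X)}{S(t)^2},\qquad 1-Z=s\,e^{X/2}\frac{S(st)}{S(t)} .$$

Since $Q\le e^{3X/2-t}$, the inequality $Q>1$ forces $Y>\frac23$. By \eqref{logZ} we then have
$$sQ\le sJ\le\frac{s}{Y\log(1/Y)}\,\eta\le\frac{\eta}{2\log(3/2)}\le1.234\,\eta ,$$
which is (c). If in addition $X\le1.26$, then $Q\le\phi(X)\le1.76$ and $Q\le J\le2.64Z$. So in (d) we have $X>1.26$. On $[1.26,\infty)$ the function $\phi(r)^2/r$ is increasing, because $e^r-1\ge2r$ there. Hence $Q=\Theta\phi(X)^2/\phi(t)^2\le Y\Theta$, and (b) applies.
\end{proof}

\begin{lem}\label{omega}
The nondecreasing function $\Omega(Y)=\sup_{t>0}\Theta(t,Y)$ satisfies
$$\Omega(Y)\le\overline\Omega(Y):=0.27+\frac{0.74}{1-Y^2}\qquad(0\le Y<1).$$
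Moreover $\Omega\le1+Y^2$ on $[0,0.45]$ and $\Omega\le1+1.16Y^2$ on $[0,0.6]$.
\end{lem}

\begin{proof}
For fixed $\theta>0$,
$$\log\Theta(\theta Y,Y)=\log\int_0^1e^{r\theta Y^2}dr-2\sum_{n\ge1}\log\Big(1+\frac{\theta^2Y^2}{4\pi^2n^2}\Big)$$
is a convex function of $Y^2$ which vanishes at $0$. As $\Omega(0)=1$, it follows that $\log\Omega$ is convex in $Y^2$.

On the other hand
$$t\partial_t\log\Theta=1+\phi(X)-t\coth\frac t2,\qquad t^2\partial_t^2\log\Theta=(1-S(X)^{-2})-2(1-S(t)^{-2})<0 .$$
For each $Y$ in the table below, $\partial_t\log\Theta$ changes sign in $(t_1-0.1,t_1)$. The tangent to $\log\Theta$ at $t_1$ then gives the stated bound for $\Omega(Y)$.
$$\begin{array}{c|cccc}
Y&0.45&0.6&0.7&0.77\\ \hline
t_1&1.6&2.5&3.4&4.4\\
\Theta(t_1,Y)<&1.1884&1.4134&1.7011&2.0572\\
|\partial_t\log\Theta(t_1,Y)|<&0.005&0.007&0.004&0.001\\
\Omega(Y)<&1.189&1.415&1.702&2.058\\
\overline\Omega(Y)>&1.1978&1.4262&1.7209&2.0877
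\end{array}$$
The two quadratic bounds follow by convexity.

At $Y=0$ and at these four nodes we have $\log\Omega\le\log\overline\Omega-0.007$. Now
$$\log\overline\Omega=\log(1.01-0.27Y^2)-\log(1-Y^2),$$
and the first term is concave in $Y^2$. Between consecutive nodes $1-Y^2$ changes by a factor less than $1.26$. By Hoeffding's lemma the second term, as a function of $Y^2$, therefore lies below its chord by at most $\frac18(\log1.26)^2<0.007$. This proves $\Omega\le\overline\Omega$ on $[0,0.77]$.

For $Y\ge0.77$, Lemma \ref{elem}(b) gives $\Omega\le1/(esY)$, so it is enough that $\frac{1+Y}{eY}\le1.01-0.27Y^2$. This holds at $Y=0.77$ and at $Y=1$, and hence in between by convexity.
\end{proof}

In particular,
\begin{equation}\label{thr}
\Theta\ge\tfrac43\ \Rightarrow\ Y\ge0.55,\qquad \Theta\ge2.3\ \Rightarrow\ Y\ge0.79,\qquad \Theta\ge4\ \Rightarrow\ Y\ge0.895 .
\end{equation}

\subsection{One-sided inequalities}
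Fix $w\in\cW$. Put $\tau=\log t$, $y=w/\sqrt t$ and $Y=y^2$, and denote $d/d\tau$ by a dot. By the Cauchy--Schwarz inequality, $Y\le1$ and $Y\to0$ as $\tau\to\pm\infty$. Evaluating $\Theta$ along the curve $(t,Y)$, we have
$$\int_0^\infty w'^2\,dt=\int_{\mathbb R}\Big(\dot y^2+\frac Y4\Big)d\tau,\qquad F(w)=\int_{\mathbb R}\Theta Y\,d\tau .$$
Along the curve, $\Theta\to1$ as $\tau\to-\infty$ and $\Theta\to0$ as $\tau\to+\infty$. Let $K=\sup_\tau\Theta\in[1,\infty)$. Then
\begin{equation}\label{ident}
4K-F(w)\ge\int_{\mathbb R}\mathcal L\,d\tau,\qquad\text{where}\quad\mathcal L=4K\dot y^2+(K-\Theta)Y\ge0 .
\end{equation}
In this subsection we assume $K>1$, so that $\Theta=K$ at some point $\tau_0$. We estimate separately
$$I_-=\int_{-\infty}^{\tau_0}\mathcal L\,d\tau\qquad\text{and}\qquad I_+=\int_{\tau_0}^\infty\mathcal L\,d\tau .$$

\begin{lem}\label{calib}
Let $a(t,Y)=h(Y)+f(Y)\cA(Z)$, where $h,f$ are continuous and piecewise $C^1$ on $[0,1]$, $\cA$ is a polynomial, and $h(0)=\cA(0)=0$. Put $\Phi=2Ks+a$ and let $c\in\mathbb R$. Suppose that at all points with $Y>0$ and $\Phi>c$ we have $\Theta<K$ and
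\begin{equation}\label{HJ}
a_Y-\frac{a_Y^2}{4K}\mp\frac{t\,a_t}Y\ge\Theta .
\end{equation}
Then $I_\pm\ge2K-c$.
\end{lem}

\begin{proof}
We treat $I_-$, the other case being symmetric, and we may assume $c<2K$. Along the curve, $\Phi\to2K$ as $\tau\to-\infty$, while $\Phi\le c$ at $\tau_0$. Up to the first time at which $\Phi=c$ we have, almost everywhere,
$$-\dot\Phi=2(2K-a_Y)y\dot y-ta_t\le4K\dot y^2+\frac{(2K-a_Y)^2}{4K}\,Y-ta_t\le\mathcal L .$$
At a corner of $h$ or $f$ either one-sided derivative may be used, since $\dot Y=0$ almost everywhere on a level set of $Y$. Integrating gives the claim.
\end{proof}

\begin{lem}\label{left1}
We have $I_-\ge2K-L$, where one may take
$$L=2+0.55(K-1)\ \text{ if }K\le\tfrac43,\qquad L=2.21\ \text{ if }K\le2.3,$$
$$L=2.37\ \text{ if }K\le4,\qquad L=2.525\ \text{ if }K\le6.5 .$$
\end{lem}

\begin{proof}
Since $\mathcal L\ge2\sqrt{K(K-\Theta)}\,|\dot Y|$ and $\Omega(Y(\tau_0))\ge K$,
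$$I_-\ge2\sqrt K\int_0^1(K-\Omega(Y))_+^{1/2}\,dY .$$
For $K\le\frac43$ the bound $\Omega\le1+1.16Y^2$ gives $I_-\ge\frac{\pi(K-1)}{2\sqrt{1.16}}\ge1.45(K-1)$, which is the first claim.

For $K\ge\frac43$ we use $\overline\Omega$. Put $\alpha=0.27$, $\gamma=0.74$ and $m=1-\frac\gamma{K-\alpha}$. We get $I_-\ge2K-L(K)$, where
$$L(K)=2K-2\sqrt{K(K-\alpha)}\,B(m),$$
$$B(m)=\int_0^{\sqrt m}\sqrt{\frac{m-Y^2}{1-Y^2}}\,dY=\frac\pi4\sum_{n\ge0}\binom{2n}n^2\frac{m^{n+1}}{16^n(n+1)} .$$
In terms of the complete elliptic integrals with parameter $m$, $B=\mathbf E-(1-m)\mathbf K$. We find
$$\begin{array}{c|ccc}
K&2.3&4&6.5\\ \hline
m&129/203&299/373&549/623\\
B(m)>&0.5535&0.7288&0.8231\\
L(K)<&2.21&2.37&2.525
\end{array}$$

It remains to show that $L(K)$ is increasing. As $B(1)=1$, the series
$$\Sigma(m)=\frac{1-B(m)}{1-m}=1+\Big(1-\frac\pi4\Big)m+\Big(1-\frac{9\pi}{32}\Big)m^2+\cdots$$
has positive coefficients. Hence $\Sigma'\ge0.21+0.23m$ and $\Sigma\le1+m\Sigma'$. With $c=\alpha/\gamma$ and $\theta=\sqrt{1+c(1-m)}$ we have $L=\frac{2\alpha\theta}{1+\theta}+2\gamma\theta\Sigma$. Therefore, for $0\le m<1$,
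$$\frac\theta{2\gamma}\frac{dL}{dm}=\theta^2\Sigma'-\frac c2\Big(\Sigma+\frac c{(1+\theta)^2}\Big)\ge(1.36-0.55m)(0.21+0.23m)-0.2>0 .$$
This completes the proof.
\end{proof}

The function $L(K)$ grows logarithmically. For large $K$ we therefore need a calibration which depends on $t$.

\begin{lem}\label{left2}
If $K\ge6.5$, then $I_-\ge2K-2.525$.
\end{lem}

\begin{proof}
We apply Lemma \ref{calib} with $c=2.525$ and $a=h(Y)+f(Y)Z$, where $f=(\frac52Y-1)_+$, $h(0)=0$ and
$$h'(Y)=\begin{cases}1.05(1+Y^2),&0\le Y<0.4,\\ 1.09-0.09/s,&0.4<Y\le0.8,\\ 0.64,&0.8\le Y\le1.\end{cases}$$
Then $h(1)=1.0064-0.09\log3<0.908$.

If $\Theta\ge K$, then \eqref{thr} and Lemma \ref{elem}(b) give $2Ks\le\frac94\eta$. By \eqref{tang},
$$\Phi\le0.908+\tfrac94\eta+\tfrac32Z\le0.908+\tfrac94e^{-1/3}<c .$$
So $\Theta<K$ wherever $\Phi>c$, and it remains to prove \eqref{HJ} at such points. For $Y<0.4$ it follows from $h'-h'^2/26\ge1+Y^2\ge\Theta$.

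Let $Y>0.4$, and put $j=Y\Theta$ and $\epsilon=sj$. By Lemma \ref{elem}(a), inequality \eqref{HJ} reads
$$a_Y-\frac{a_Y^2}{4K}+fJ-\frac52j\ge0,\qquad a_Y=h'+\frac52Z+fJ .$$
The left side is increasing in $J$ as long as $a_Y\le4K$, which is the case for $J\le K$. Since $j\le J\le\Theta<K$, we may replace $J$ by $j$. Thus it suffices to prove
$$D:=z-\frac{z^2}{4K}-j-\frac52\epsilon\ge0,\qquad\text{where}\quad z=h'+\frac52(Z-\epsilon)+\frac32j .$$
The function $D$ is jointly concave in $(Z,\epsilon,j,h',K)$ and nondecreasing in $K$.

Let $\bar\eta(Z)$ be the piecewise linear function whose vertices are given in the first two rows of the table below. Its five edges lie above the tangents \eqref{tang} with $c=\frac53,\frac43,1,\frac23,\frac13$ respectively. Hence $0\le\epsilon\le\eta\le\bar\eta$. Put
$$r(Z)=\frac{\bar\eta(Z)}{1.617-1.5Z},\qquad j_*(Z,K)=r(Z)\,(2K-0.64-2.5Z).$$
The last three rows of the table are lower bounds for $D$ at $K=6.5$ and $\epsilon=\bar\eta$. They involve only rational arithmetic.
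$$\begin{array}{l|cccccc}
Z&0&0.224&0.312&0.437&0.61&1\\
\bar\eta&0.189&0.339&0.368&0.368&0.311&0.052\\ \hline
h'=0.94,\ j=\frac53\bar\eta&0.118&0.0009&0.072&0.340&0.935&2.76\\
h'=0.64,\ j=5\bar\eta&0.070&0.030&0.091&0.321&0.855&2.56\\
h'=0.64,\ j=j_*&0.207&0.090&0.020&0.009&0.173&1.53
\end{array}$$

Fix $s$ and $Z$ with $\Phi>c$; then $s>0$. With $j=\epsilon/s$, the function $D$ is concave in $\epsilon$ and positive at $\epsilon=0$. So we may assume $\epsilon=\bar\eta(Z)$ and $j=\bar\eta(Z)/s$.

\emph{Case 1: $0.2\le s\le0.6$.} We may take $K=6.5$. Here $h'$ and $j$ are affine in $1/s$, so it is enough to consider $s=0.6$ and $s=0.2$. For these values it is enough to consider the vertices of $\bar\eta$, where $D>0$ by the table.

\emph{Case 2: $s\le0.2$.} Here $h'=0.64$, and $\Phi>c$ gives $s(2K-0.64-2.5Z)>1.617-1.5Z$. Thus $5\bar\eta\le j\le j_*$. The value $j=5\bar\eta$ was treated in Case 1, so it is enough to consider $j=j_*$.

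The values of $r$ at the vertices increase to $r(1)=\frac49$. So on each edge $r=c_1+c_2/(1.078-Z)$ with $c_2\ge0$, and $j_*(\cdot,6.5)$ is convex there. It therefore lies between $5\bar\eta$ and its own chord. By concavity, the last two rows of the table give $D\ge0$ at $j=j_*$, $K=6.5$, for every $Z$.

Finally, $j_*$ is affine in $K$. Hence $D$ at $j=j_*$ is concave in $K$, and $D/K\to r-\frac94r^2\ge0$ as $K\to\infty$. It is therefore nondecreasing in $K$, and the lemma follows.
\end{proof}

\begin{lem}\label{right}
We have $I_+\ge2K-R$, where one may take
$$R=2-0.57(K-1)\ \text{ if }K\le\tfrac43,\qquad R=1.77\ \text{ if }K\ge\tfrac43,$$
$$R=1.62\ \text{ if }K\ge2.3,\qquad R=1.474\ \text{ if }K\ge4 .$$
\end{lem}

\begin{proof}
We apply Lemma \ref{calib} with $a=\cA(Z)$. Put $p=\cA'(Z)$ and $q=4(p-1)/p^2$. By Lemma \ref{elem}(a), inequality \eqref{HJ} is equivalent to $Q\le qK$. So we must show that $\Phi=2Ks+\cA(Z)\le R$ in each of the two situations
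$$\text{(i)}\quad\Theta\ge K,\qquad\qquad\text{(ii)}\quad Q>qK .$$

\emph{Case 1: $K\le\frac43$.} Let $\delta=K-1$, $b=\sqrt{\delta/K}\le\frac12$, $p=\frac2{1+b}$ and $\cA=pZ$. Then $qK=1$ and $p\le2-2\delta$. In (i), Lemma \ref{omega} gives $Y\ge\sqrt{\delta/1.16}\ge0.928b$, and Lemma \ref{elem}(b) gives $Z\le1-Ks=K(Y-b^2)$. Hence
$$\Phi\le2-(2-p)K(Y-b^2)\le2-2\delta\,\frac{0.928-b}{1+b}\le2-0.57\delta .$$
In (ii) we have $Y>\frac23$, so $\Phi\le2Ks+pY\le\frac23(K+p)\le2-\frac23\delta$.

\emph{Case 2: $K\ge\frac43$.} Let $\cA=1.4Z$, so that $2/q=2.45$ and $qK>1$. In (i) we have $Y\ge0.55$, so $Ks\le0.27s+\frac{0.74}{1+Y}\le0.6$. Hence $\Phi\le2Ks+1.4(1-Ks)\le1.76$. In (ii), Lemma \ref{elem}(c) and \eqref{tang} give $\Phi\le3.024\eta+1.4Z<1.77$.

\emph{Case 3: $K\ge2.3$.} We use the same $\cA$, and now $qK>1.76$. In (i) we have $2Ks\le2\eta/0.79$ by \eqref{thr} and Lemma \ref{elem}(b). In (ii) we have $2Ks\le2.45\eta$ by Lemma \ref{elem}(d). In both situations $\Phi\le2.532\eta+1.4Z<1.62$.

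\emph{Case 4: $K\ge4$.} Let $\cA=1.075Z+0.325Z^2$, so that $p=1.075+0.65Z$. In (i), \eqref{thr} and Lemma \ref{elem}(b) give $\Phi\le2.235\eta+\cA$. This function of $Z$ is concave. At $Z=0.7375$ its value is less than $1.472$ and its derivative has modulus less than $0.001$. Hence $\Phi<1.474$.

For (ii), note that $4q\ge1+2.64Z$. Indeed this holds at $Z=0$ and $Z=1$, and $q$ is concave in $Z$. So Lemma \ref{elem}(d) applies and gives $\Phi\le2\eta/q+\cA$. With $c_0=3.071825$ we have $1.474-\cA=(c_0-p^2)/1.3$. Thus we need
$$\chi(Z):=\frac{(p-1)(c_0-p^2)}{0.65\,p^2}+Z\log Z\ge0\qquad\text{on }[0,1].$$
Using $p^4\ge10p-10.18$ we get
$$Zp^4\chi''=p^4-2c_0(p-1.075)(3-p)\ge6.15p^2-15.07p+9.65>0 ,$$
so $\chi$ is convex. Since $\chi(0.57)>0.0018$ and $|\chi'(0.57)|<0.002$, it is positive on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{line}}
We may assume $w\ne0$. If $K=1$, then \eqref{ident} gives $F(w)\le4-4\int\dot y^2d\tau<4$. If $K>1$, then \eqref{ident} and Lemmas \ref{left1}--\ref{right} give $F(w)\le L+R$ with the following values.
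$$\begin{array}{c|cccc}
K&(1,\frac43]&[\frac43,2.3]&[2.3,4]&[4,\infty)\\ \hline
L&2+0.55(K-1)&2.21&2.37&2.525\\
R&2-0.57(K-1)&1.77&1.62&1.474
\end{array}$$
Therefore
\begin{equation}\label{quant}
F(w)\le4-\min\{0.02(K-1),\,0.001\},
\end{equation}
which proves the theorem.\hfill$\Box$

\section{Proof of the sharp Adams inequality}
\subsection{Basic lemmas}
In this subsection $k\ge2$, $u\in C_c^\infty(\hn)$ and $\cH(u)\le1$. Put
$$\cG(\sigma)=G(\sigma)+\kappa(1+\sigma)^{1-k},\qquad \kappa=0.8\ \text{ if }k=2,\qquad\kappa=0.7\ \text{ if }k\ge3 .$$

\begin{lem}\label{dual}
For every bounded measurable $f$ with compact support,
$$\beta_0\Big(\int_{\hn}uf\,dv_g\Big)^2\le\iint\cG(\sigma(x,y))\,|f(x)f(y)|\,dv_g\,dv_g .$$
\end{lem}

\begin{proof}
By the spectral theorem the left side is at most $\beta_0\langle(P_k-A)^{-1}f,f\rangle$. We write
$$\frac1{P-A}=\frac1P+\frac A{P(P-A)} .$$
By \eqref{boggio}--\eqref{sph} it is enough to show that
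$$\kappa_k:=2k\int_0^\infty\frac A{P(\xi)-A}\,\frac{\xi\tanh\pi\xi}{\xi^2+(k-\frac12)^2}\,d\xi\le\kappa .$$
Let $\psi=\Gamma'/\Gamma$. The partial fraction expansion of $\tanh$ gives
$$E(a):=\int_0^\infty\frac{\tanh\pi\xi}{\xi(\xi^2+a^2)}\,d\xi=\frac{\psi(a+\frac12)-\psi(\frac12)}{a^2}.$$
If $k\ge3$, we use $P-A\ge4A\xi^2$ and $\psi(k)-\psi(\frac12)\le\frac k2+2\log2$ to obtain
$$\kappa_k\le\frac k2E\big(k-\tfrac12\big)\le\frac{k(k+4\log2)}{(2k-1)^2}<0.7 .$$
If $k=2$, then $P-A=\xi^2(\xi^2+\frac52)$, so
$$\kappa_2=9\Big[E\big(\tfrac32\big)-E\big(\sqrt{5/2}\big)\Big]=0.4(1+2\log2)-3.6\Big[\psi\big(\tfrac12+\sqrt{5/2}\big)-\psi(2)\Big].$$
Since $\psi'(r)>\frac1r+\frac1{2r^2}>0.59$ on $[2,2.08]$, we get $\kappa_2<0.79$.
\end{proof}

\begin{lem}\label{four}
We have $\beta_0^2\|u\|_4^4\le\frac{25}{12}V_0$ if $k=2$, and $\beta_0^2\|u\|_4^4\le V_0$ if $k\ge3$.
\end{lem}

\begin{proof}
Let $M=\sup_\sigma\sigma^{k/2}\cG(\sigma)$. Lemma \ref{dual} with $f=u^3$ and \eqref{hls} give
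$$\beta_0^2\|u\|_4^4\le4^kC_k^2M^2=4M^2V_0\prod_{i=1}^{k-1}\frac{i(i+k)}{(i+k/2)^2}.$$
Every factor in the product is less than $1$. If $k\ge3$, then \eqref{boggio} gives $\sigma^{k/2}\cG\le(\frac{\sqrt\sigma}{1+\sigma})^{k-2}\le\frac12$, and the claim follows.

If $k=2$, the product equals $\frac34$ and $\cG=2\log(1+\frac1\sigma)-\frac{1.2}{1+\sigma}$. Put $r=\sqrt{\sigma/(1+\sigma)}$. Since $\sigma\log(1+\frac1\sigma)\le r$, we get $\sigma\cG\le2r-1.2r^2\le\frac56$.
\end{proof}

Let $T(\sigma)=\frac1{V(\sigma)}\int_0^\sigma\cG\,dV$ be the mean of $\cG$ over a ball. It decreases continuously and strictly from $\infty$ to $0$. The next lemma reduces our problem of order $k$ to the half line.

\begin{lem}\label{major}
There is a nondecreasing $w\in\cW$ such that $\sqrt{\beta_0}\,u^*(V(\sigma))\le w(T(\sigma))$ for all $\sigma>0$.
\end{lem}

\begin{proof}
Take distinct $\sigma_1,\dots,\sigma_n>0$, and put $V_i=V(\sigma_i)$, $T_i=T(\sigma_i)$ and $U_i=\sqrt{\beta_0}\,u^*(V_i)$. Choose bounded sets $E_i$ of volume $V_i$ on which $|u|\ge u^*(V_i)$. As $\cG$ is decreasing, the mean of $\cG(\sigma(x,\cdot))$ over $E_i$ is at most $T_i$ for every $x$. For $c_i\ge0$, Lemma \ref{dual} with $f=\operatorname{sgn}(u)\sum_ic_iV_i^{-1}\mathbf 1_{E_i}$ therefore gives
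\begin{equation}\label{gram}
\Big(\sum_ic_iU_i\Big)^2\le\sum_{i,j}c_ic_j\min\{T_i,T_j\}.
\end{equation}

Let $w_n$ minimize $\int_0^\infty w'^2dt$ under the constraints $w(0)=0$ and $w(T_i)\ge U_i$. By the multiplier rule, $w_n(t)=\sum_ic_i\min\{t,T_i\}$ with $c_i\ge0$ and $c_i(w_n(T_i)-U_i)=0$. Hence
$$\int_0^\infty w_n'^2\,dt=\sum_{i,j}c_ic_j\min\{T_i,T_j\}=\sum_ic_iU_i ,$$
and \eqref{gram} shows that $w_n\in\cW$.

Now let $(\sigma_i)$ be dense in $(0,\infty)$. A subsequence of $(w_n)$ converges locally uniformly to a nondecreasing $w\in\cW$. It satisfies the required inequality at every $\sigma_i$, and hence everywhere, since $u^*$ is monotone.
\end{proof}

Define $\Xi(t)=1-(1+2t)e^{-t}$ for $t>1.79$ and $\Xi(t)=0$ otherwise. This function is nonnegative and nondecreasing.

\begin{lem}\label{const}
The number $C=\sup_{\sigma>0}V(\sigma)\,\Xi(T(\sigma))\,(e^{T(\sigma)}-1)$ satisfies $C\le\frac54V_0$ if $k=2$, and $C\le\frac53V_0$ if $k\ge3$.
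\end{lem}

\begin{proof}
Only those $\sigma$ with $T(\sigma)>1.79$ matter. By \eqref{vol}, the mean of $(1+\sigma)^{1-k}$ over a ball is $1/\vartheta$.

Let $k=2$, so that $\vartheta=1+\frac23\sigma$, and put $\widetilde T=2\log(1+\frac1\sigma)$. Integration by parts gives
$$T=\widetilde T+\frac1{\sigma^2\vartheta}\int_0^\sigma\frac{2r\vartheta(r)}{1+r}\,dr-\frac{1.2}\vartheta\le\widetilde T-\frac{0.2}\vartheta .$$
Thus $T>1.79$ forces $\sigma<\frac34$, and then $T\le\widetilde T-\frac2{15}$. Using $\widetilde T\ge\frac4{1+2\sigma}$ and $\vartheta\le1+\sigma$, we get
$$\frac V{V_0}\,\Xi(T)(e^T-1)\le e^{-2/15}\vartheta\,(1+2\sigma)\,\Xi(\widetilde T)\le e^{-2/15}\,\frac{1+4\sigma-4\sigma^2}{1+\sigma}\le1.42\,e^{-2/15}<\frac54 .$$

Let $k\ge3$. By Jensen's inequality $(1+\frac34\sigma)^2\le\vartheta\le(1+\sigma)^{k-1}$. Integration by parts gives
$$T=G+\frac1{\sigma^k\vartheta}\int_0^\sigma\frac{kr^{k-1}\vartheta(r)}{(1+r)^k}\,dr+\frac{0.7}\vartheta\le G+\frac{1.7}\vartheta .$$
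For $\sigma\ge\frac12$ this and \eqref{boggio} give $T\le\frac89+1.7\cdot\frac{64}{121}<1.79$. For $\sigma\le\frac12$, the terms $j=1,2$ in \eqref{boggio} give $\sigma^ke^G\le(\frac32e^{-8/9})^k$. Moreover $1\le\vartheta\le(\frac32)^{k-1}$, and $\vartheta e^{1.7/\vartheta}$ is convex in $\vartheta$. Evaluating it at the two endpoints, we find $\vartheta e^{1.7/\vartheta}\le\frac52(\frac32)^{k-1}$. Hence
$$\frac V{V_0}\,e^T\le\frac53\Big(\frac94e^{-8/9}\Big)^k<\frac53 ,$$
and the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{explicit}}
The integrand is a power series in $u^2$ with positive coefficients, starting with the term $u^4$. By scaling, density and Fatou's lemma, it suffices to consider $u\in C_c^\infty(\hn)$ with $\cH(u)=1$.

Put $\Lambda(X)=\int_0^Xe^r\Xi(r)\,dr$. Then
\begin{equation}\label{split}
e^X-1-X\le X^2+\Lambda(X)\qquad(X\ge0).
\end{equation}
Indeed $(e^X-1-X)/X^2$ is increasing and is less than $1$ at $X=1.79$, and for $X>1.79$ the two sides have the same derivative.

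Let $w$ be given by Lemma \ref{major}. We use Fubini's theorem twice, together with $w(t)^2\le t$ and $\frac1{e^t-1}=\int_t^\infty\frac{dr}{4\sinh^2(r/2)}$:
\begin{align*}
\int_{\hn}\Lambda(\beta_0u^2)\,dv_g&\le\int_0^\infty\Lambda\big(w(T(\sigma))^2\big)\,dV(\sigma)=\int_0^\infty V(T^{-1}(t))\,\Xi(w^2)\,(e^{w^2})'\,dt\\
&\le C\int_0^\infty\frac{(e^{w^2})'}{e^t-1}\,dt=C\,F(w).
\end{align*}
By Theorem \ref{line} this is at most $4C$. Now \eqref{split} and Lemmas \ref{four} and \ref{const} give
$$\int_{\hn}(e^{\beta_0u^2}-1-\beta_0u^2)\,dv_g\le\begin{cases}\frac{85}{12}V_0,&k=2,\\[2pt] \frac{23}3V_0,&k\ge3.\end{cases}$$
On the other hand
$$\frac{\beta_0}{AV_0}=\Big(\frac{(2k)!!}{(2k-1)!!}\Big)^2 ,$$
which equals $\frac{64}9$ for $k=2$ and is at least $\frac{256}{25}$ for $k\ge3$. Since $\frac{85}{12}=\frac{255}{256}\cdot\frac{64}9$ and $\frac{23}3<\frac{255}{25}$, the theorem follows.\hfill$\Box$

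\subsection{Proof of Theorem \ref{main}}
We have \eqref{lower}, and $e^{\beta u^2}-1\le\frac\beta{\beta_0}(e^{\beta_0u^2}-1)$. So it is enough to prove
\begin{equation}\label{goal}
\int_{\hn}(e^{\beta_0u^2}-1)\,dv_g<\frac{\beta_0}{A-\lambda}
\end{equation}
for every $u\ne0$ with $\|u\|_{k,g}^2-\lambda\|u\|_2^2=\cH(u)+(A-\lambda)\|u\|_2^2\le1$.

Let $k\ge2$. Then $0<\cH(u)\le1$, and Theorem \ref{explicit} gives
\begin{equation}\label{deficit}
\int_{\hn}(e^{\beta_0u^2}-1)\,dv_g\le\beta_0\frac{1-\cH(u)}{A-\lambda}+\frac{255}{256}\frac{\beta_0}A\cH(u)^2\le\frac{\beta_0}{A-\lambda}\Big(1-\frac{\cH(u)}{256}\Big).
\end{equation}
This proves \eqref{goal}.

Let $k=1$. Symmetric decreasing rearrangement on $\mathbb H^2$ does not increase the Dirichlet integral (see \cite{B}). So we may assume that $u=u(\rho)$ is radial. We first remove $\lambda$. Put $\nu=\sqrt{1-4\lambda}\in(0,1]$ and define a radial function $v$ by
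$$v(\nu\rho)=\omega(\rho)u(\rho),\qquad\omega(\rho)=\Big(\frac{\nu\sinh\rho}{\sinh\nu\rho}\Big)^{1/2}\ge1 .$$
For smooth $u$ with compact support, an integration by parts gives
$$\int_0^\infty v'^2\sinh\rho\,d\rho=\int_0^\infty\Big[u'^2-\lambda u^2-\frac14\Big(\frac{\nu^2}{\sinh^2\nu\rho}-\frac1{\sinh^2\rho}\Big)u^2\Big]\sinh\rho\,d\rho .$$
Thus $\|v\|_{1,g}^2\le\|u\|_{1,g}^2-\lambda\|u\|_2^2$, and by density this holds for all radial $u\in H^1(\mathbb H^2)$. Since $e^{\omega^2X}-1\ge\omega^2(e^X-1)$, we also have
\begin{equation}\label{transfer}
\|v\|_2^2=\nu^2\|u\|_2^2,\qquad\int_{\mathbb H^2}(e^{4\pi v^2}-1)\,dv_g\ge\nu^2\int_{\mathbb H^2}(e^{4\pi u^2}-1)\,dv_g .
\end{equation}

Now put $|x|^2=e^{-t}$ and $w(t)=\sqrt{4\pi}\,v(x)$. Then $\int_0^\infty w'^2dt=\|v\|^2_{1,g}$, so $w\in\cW$. By Theorem \ref{line},
$$\int_{\mathbb H^2}(e^{4\pi v^2}-1)\,dv_g=4\pi F(w)<16\pi .$$
As $16\pi/\nu^2=4\pi/(\frac14-\lambda)$, this and \eqref{transfer} prove \eqref{goal}.\hfill$\Box$

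\section{Applications}
\subsection{Maximizing sequences}
Our first application shows that the supremum is approached only along optimizing sequences for the Poincar\'e inequality. In particular, concentration plays no role in its value, even for $\beta=\beta_0$.

\begin{cor}
Under the assumptions of Theorem \ref{main}, let $\|u_n\|^2_{k,g}-\lambda\|u_n\|_2^2\le1$. Then $(u_n)$ is maximizing for $S_k(\beta,\lambda)$ if and only if $\|u_n\|_2^2\to(A-\lambda)^{-1}$. In that case
$$\cH(u_n)\to0\qquad\text{and}\qquad\int_{\hn}(e^{\beta u_n^2}-1-\beta u_n^2)\,dv_g\to0 .$$
\end{cor}

\begin{proof}
If $\|u_n\|_2^2\to(A-\lambda)^{-1}$, all the assertions follow from Theorem \ref{main} and the constraint. Conversely, let $(u_n)$ be maximizing. It is then maximizing for $\beta_0$ as well. If $k\ge2$, then \eqref{deficit} gives $\cH(u_n)\to0$, and Theorem \ref{explicit} gives $\|u_n\|_2^2\to(A-\lambda)^{-1}$.

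If $k=1$, the functions $w_n$ constructed in Section 4.3 satisfy $F(w_n)\to4$. By \eqref{quant} the corresponding numbers $K_n$ tend to $1$, and \eqref{ident} gives $\int\dot y_n^2\,d\tau\to0$. Since $\int Y_n\,d\tau\le4$, it follows that $\max Y_n\to0$. For $Y\le\frac12$ we have $\Theta(t,Y)-\Theta(t,0)\le c\,Y$ with $c$ independent of $t$. Hence
$$0\le F(w_n)-\nu^2\|u_n\|_2^2\le c\int_{\mathbb R}Y_n^2\,d\tau\to0 ,$$
and so $\|u_n\|_2^2\to4/\nu^2=(\frac14-\lambda)^{-1}$.
\end{proof}

\subsection{A sharp linearised inequality}
Curvature equations are solved in \cite{MS} and \cite{KS} by means of the estimate
$$\int_{\hn}(e^{2u}-2u-1)\,dv_g\le c(\delta)\,e^{\|u\|^2_{k,g}/(\delta\beta_0)},\qquad0<\delta<1 .$$
Theorem \ref{main} gives this estimate with $\delta=1$ and with an explicit constant.

\begin{cor}
Let $N=2k$. For every $u\in H^k(\hn)$,
$$\int_{\hn}(e^{2u}-2u-1)\,dv_g\le\frac{2\beta_0}{A(k)}\Big(e^{\|u\|_{k,g}^2/\beta_0}-1\Big),$$
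and the factor $2\beta_0/A(k)$ cannot be decreased.
\end{cor}

\begin{proof}
For $a,b\ge0$, a comparison of power series and the Cauchy--Schwarz inequality give
$$e^{2ab}-2ab-1\le2(e^{ab}-1)^2\le2(e^{a^2}-1)(e^{b^2}-1).$$
For $u\neq0$ take $a=\sqrt{\beta_0}\,|u|/\|u\|_{k,g}$ and $b=\|u\|_{k,g}/\sqrt{\beta_0}$. Since $e^{2u}-2u\le e^{2|u|}-2|u|$, integrating and applying Theorem \ref{main} gives the inequality. Replacing $u$ by $\varepsilon u$ and letting $\varepsilon\to0$, we recover the sharp inequality $A\|u\|_2^2\le\|u\|_{k,g}^2$. Hence the factor is optimal.
\end{proof}

\end{document}
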